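\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Com}{Com}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\iv}{^{-1}}

\title{Commensurations of Thompson's Group $F$ and Pairs of Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Burillo, Cleary and
R\"over that identifies the abstract commensurator of Thompson's group $F$
with a group of piecewise linear homeomorphisms of the line. The theorems
of McCleary--Rubin and of Brin, on which the original proof rests, are
replaced by direct arguments. The only result quoted is the standard
description of $F'$ as the simple group of elements with bounded support.
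\end{abstract}

\maketitle

\section*{Introduction}

Thompson's group $F$ acts on the real line by piecewise linear maps with
dyadic breakpoints, and much of its algebra can be read from this action.
The notes of Cannon, Floyd and Parry \cite{cfp} are the usual reference.
Burillo, Cleary and R\"over \cite{bcr} showed that the action also
accounts for all isomorphisms between finite-index subgroups of $F$. These
are the conjugations by dyadic piecewise linear maps which are periodic,
in an affine sense, near both ends of the line.

Their proof is a brief deduction from two substantial theorems. The
reconstruction theorem of McCleary and Rubin \cite{mr} realizes such an
isomorphism by a homeomorphism. A theorem of Brin \cite[Theorem 1]{brin}
then shows that this homeomorphism, which normalizes $F'$, is piecewise
linear. Most of the difficulty lies in the second step. Brin passes to the
circle and studies conjugates of the doubling map by means of Markov
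partitions and a calculus of break values. Olukoya \cite{olu2} gave a
second proof of Brin's rigidity result, in its form for Thompson's group
$T$. It starts from the description of automorphisms by bi-synchronizing
transducers \cite{bcmno,olu1} and analyzes the states of a minimal
transducer and their outputs.

Here we prove both steps from scratch. For the first, we observe that a
set of dyadic numbers whose translates under $F'$ are nested must be a
half-line. For the second, we compare the tree of standard dyadic
intervals with its image under the homeomorphism, and record only which
intervals of one tree lie where in the other. Three short lemmas show that
the two trees agree on all small intervals. No break values, Markov
partitions or transducers are needed.

Several ingredients come from earlier work. Proposition~\ref{finite} and
the calculation at the ends of the line are essentially those of
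\cite{bcr}. Recovering points from subgroups with restricted support is
the common plan of reconstruction theorems; see \cite{bs,mr}, and
\cite{bem,hm} for more recent proofs. Our use of the two halving maps
corresponds to Brin's use of the doubling map. The first half of the proof
of Lemma~\ref{dichotomy} is a form of the synchronization property of
\cite{bcmno}. Its second half is akin to the familiar argument for
Hedlund's theorem \cite{hedlund} that the one-sided shift on two letters
has only two automorphisms, and states with the same two successors also
figure in \cite{olu2}. The comparison of the two trees in
Lemmas~\ref{climb} and~\ref{same} appears to be new.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:finite}
contains the one fact we need about finite-index subgroups. In
Section~\ref{sec:com} we state the theorem and reduce it to the two steps
above, which are carried out in Sections~\ref{sec:homeo}
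and~\ref{sec:norm}.

\section{Definitions}\label{sec:def}

Write $D=\Z[\frac12]$ for the set of dyadic numbers. Let $P$ be the group
of piecewise linear homeomorphisms of $\R$ which preserve $D$, have slopes
of the form $\pm2^k$ with $k\in\Z$, and have only finitely many
breakpoints in each bounded interval, all of them dyadic. Following
\cite{bcr}, we call $h\in P$ \emph{eventually integrally periodically
affine} if there are nonzero integers $p,q,p',q'$ such that
\begin{equation}\label{periodic}
h(t+p)=h(t)+q\ \text{ for } t\gg0,\qquad
h(t+p')=h(t)+q'\ \text{ for } t\ll0 .
\end{equation}

The group $F$ consists of the increasing $f\in P$ for which there are
integers $l,r$ with $f(t)=t+l$ for $t\ll0$ and $f(t)=t+r$ for $t\gg0$. The
\emph{support} of a map is the set of points it moves. We use the standard
fact that the commutator subgroup $F'$ is the kernel of the homomorphism
$f\mapsto(l,r)$, that is, the group of elements of $F$ with bounded
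support, and that it is infinite and simple
\cite[Theorems 4.1 and 4.5]{cfp}. If $1\ne g\in F'$, then the infimum and
the supremum of the support of $g$ are breakpoints, so they are dyadic.

A \emph{standard interval} is one of the form $[k/2^n,(k+1)/2^n]$ with
$k,n\in\Z$. Two standard intervals whose interiors meet are nested. A
dyadic point in the interior of a standard interval $I$ is the midpoint of
exactly one standard interval, and that interval lies in $I$. A
\emph{dyadic map} is an increasing piecewise linear homeomorphism between
compact intervals with dyadic endpoints, having finitely many breakpoints,
all dyadic, and slopes that are powers of $2$. The following facts are
well known.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Any two compact intervals with dyadic endpoints are related by a
dyadic map, and every dyadic map extends to an element of $F'$.
\item A dyadic map sends all but finitely many of the standard intervals
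in its domain to standard intervals.
\item If an increasing homeomorphism sends a standard interval $I$ and all
its standard subintervals to standard intervals, then it is affine on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut both intervals into standard ones, bisect pieces until their
numbers agree, and match the pieces affinely. To extend a dyadic map, do
the same on each side of it within a large interval $[-M,M]$, where
$M\in\Z$, and use the identity outside.

(2) A sufficiently short standard interval lies in a single affine piece
$t\mapsto2^kt+d$, and $d\in D$ is an integer multiple of the length of its
image.

(3) A standard interval can be cut into two standard intervals only at its
midpoint. So the map respects the midpoints of all standard subintervals
of $I$, and it is affine by continuity.
\end{proof}

By (1), the group $F'$ is transitive on pairs $x<y$ of dyadic numbers, and
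it can move any bounded set into any nonempty open interval. Hence its
orbits in $\R$ are dense, and every nonempty open interval contains the
support of a nontrivial element of $F'$.

\section{Finite-index Subgroups of $F$}\label{sec:finite}

A \emph{commensuration} of $F$ is an isomorphism $\alpha\colon A\to B$
between subgroups of finite index.

\begin{prop}\label{finite}
Every finite-index subgroup of $F$ contains $F'$, and every commensuration
maps $F'$ onto itself.
\end{prop}

\begin{proof}
If $A$ has finite index, the infinite simple group $F'$ acts trivially on
the finite set $F/A$, so $F'\subset A$. For a commensuration $\alpha$, the
group $\alpha(F')$ is perfect and therefore lies in $F'$. The same applies
to $\alpha\iv$.
\end{proof}

\section{The Commensurator Group}\label{sec:com}

Identifying commensurations that agree on a subgroup of finite index gives
a group under composition, the \emph{commensurator} $\Com(F)$. The
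\emph{relative commensurator} $\Com_P(F)$ is the group of those $h\in P$
for which $F\cap hFh\iv$ has finite index in both $F$ and $hFh\iv$. We can
now state the result of \cite[Theorem 3.1]{bcr}.

\begin{thm}\label{main}
Conjugation defines an isomorphism $\Com_P(F)\to\Com(F)$. An element of
$P$ lies in $\Com_P(F)$ if and only if it is eventually integrally
periodically affine.
\end{thm}

We first realize a commensuration by a homeomorphism, then show that the
homeomorphism lies in $P$, and finally examine it near $\pm\infty$. The
first two steps are the following theorems, which we prove in
Sections~\ref{sec:homeo} and~\ref{sec:norm}.

\begin{thm}\label{spatial}
For every commensuration $\alpha\colon A\to B$ of $F$ there is a
homeomorphism $h$ of $\R$ such that $\alpha(f)=hfh\iv$ for all $f\in A$.
\end{thm}

\begin{thm}\label{normalizer}
Every homeomorphism $h$ of $\R$ with $hF'h\iv=F'$ belongs to $P$.
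\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Sending $h$ to the commensuration $f\mapsto hfh\iv$, defined on
$F\cap h\iv Fh$, is a homomorphism $\Com_P(F)\to\Com(F)$. An element of
its kernel centralizes $F'$, by Proposition~\ref{finite}. But any $h\ne1$
moves some open interval off itself, and so fails to commute with a
nontrivial element of $F'$ supported there. Thus the homomorphism is
injective.

Given a commensuration $\alpha\colon A\to B$, take $h$ as in
Theorem~\ref{spatial}. It normalizes $F'$ by Proposition~\ref{finite}, so
$h\in P$ by Theorem~\ref{normalizer}. The group $B=hAh\iv$ has finite
index in both $F$ and $hFh\iv$, so $h\in\Com_P(F)$. This proves
surjectivity.

Now let $h\in\Com_P(F)$. The finite-index subgroup $F\cap h\iv Fh$ of $F$
contains a translation $s(t)=t+p$ with $p$ a positive integer. Then
$f=hsh\iv$ lies in $F$ and has no fixed point, so near each end of the
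line it is a translation by a nonzero integer. The identity
$h(t+p)=f(h(t))$ gives \eqref{periodic}.

Conversely, suppose that $h\in P$ satisfies \eqref{periodic}. The elements
$f\in F$ with $(l,r)\in p'\Z\times p\Z$ form a subgroup of finite index.
For such an $f$, with $r=kp$, we have
\[
hfh\iv(h(t))=h(t+kp)=h(t)+kq\quad\text{for } t\gg0,
\]
and similarly for $t\ll0$. Hence $hfh\iv\in F$. Thus $F\cap h\iv Fh$ has
finite index in $F$, or equivalently $F\cap hFh\iv$ has finite index in
$hFh\iv$. The map $h\iv$ also satisfies a condition of the form
\eqref{periodic}, since $h\iv(y+q)=h\iv(y)+p$ near one end and
$h\iv(y+q')=h\iv(y)+p'$ near the other. So $F\cap hFh\iv$ has finite index
in $F$ as well.
\end{proof}

\section{Commensurations as Homeomorphisms}\label{sec:homeo}

A dyadic point is determined by the subgroup of $F'$ supported to its
left. We show that a commensuration takes this subgroup to one whose
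support is again a half-line.

\begin{proof}[Proof of Theorem~\ref{spatial}]
Recall that $\alpha(F')=F'$. For $x\in D$, let $L_x$ be the group of
elements of $F'$ supported in $(-\infty,x)$, and let $U_x$ be the set of
dyadic points moved by some element of $\alpha(L_x)$. Since $L_x$
increases with $x$ and $fL_xf\iv=L_{f(x)}$, we have
\begin{equation}\label{nested}
U_x\subset U_y\ \text{ for } x<y,\qquad
\alpha(f)(U_x)=U_{f(x)}\ \text{ for } f\in A .
\end{equation}
The set $U_x$ is nonempty because $L_x\ne1$. It is also not all of $D$.
Indeed, if $1\ne c\in F'$ is supported in $(x,\infty)$, then $\alpha(L_x)$
commutes with $\alpha(c)$. It therefore fixes the infimum of the support
of $\alpha(c)$, which is dyadic.

Suppose there are dyadic points $a<b<c'$ such that $U_x$ contains either
$b$ alone among the three, or $a$ and $c'$ but not $b$. Choose $g\in F'$
with $g(a)=b$ and $g(b)=c'$. Then one of $b,c'$ lies in
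$U_x\setminus g(U_x)$ and the other in $g(U_x)\setminus U_x$. This is
impossible, since $U_x$ and $g(U_x)$ are nested by \eqref{nested}. It
follows that $U_x$ is an initial or a final segment of $D$. Let
$h(x)\in\R$ be its endpoint.

Being nested, the sets $U_x$ are either all initial or all final. So
$h\colon D\to\R$ is monotone, and \eqref{nested} gives
\begin{equation}\label{equivariant}
h(f(x))=\alpha(f)(h(x))\quad\text{for } f\in A,\ x\in D .
\end{equation}
In particular $h(D)$ is invariant under $F'$, and hence dense in $\R$. If
$h(x)=h(y)$ for some $x<y$, then \eqref{equivariant} and transitivity on
pairs would make $h$ constant. Thus $h$ is a strictly monotone bijection
between dense subsets of $\R$. It extends to a homeomorphism of $\R$, and
\eqref{equivariant} holds for all real $x$ by continuity.
\end{proof}

\section{The Normalizer of $F'$}\label{sec:norm}

Let $h$ be a homeomorphism of $\R$ with $hF'h\iv=F'$. It takes the ends of
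the support of a nontrivial $g\in F'$ to the ends of the support of
$hgh\iv$, so it takes some dyadic point to a dyadic point. Since $h$
permutes the orbits of $F'$, and $D$ is one of them, $h(D)=D$.

After composing with $t\mapsto-t$ if necessary, $h$ is increasing, and we
must show that it restricts to a dyadic map on each interval $[n,n+1]$
with $n\in\Z$. Precomposing with an integer translation and postcomposing
with an element of $F'$, we may assume that $n=0$ and that $h$ fixes $0$
and $1$. So Theorem~\ref{normalizer} reduces to showing that such an $h$
is dyadic on $[0,1]$. Note that $h\iv$ satisfies the same assumptions.

Let $\cS$ be the tree of standard intervals in $[0,1]$, and let
$\cT=h(\cS)$. Like $\cS$, the family $\cT$ has dyadic endpoints, has only
finitely many members longer than any given positive number, and has a
member inside every open subinterval of $[0,1]$. Two of its members are
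nested if their interiors meet.

An \emph{$\cS$-map} is an increasing affine bijection between two
$\cS$-intervals. A \emph{$\cT$-map} is a map $h\sigma h\iv$, where
$\sigma$ is an $\cS$-map. We say that a homeomorphism between intervals
\emph{preserves} a family if a subinterval of its domain belongs to the
family exactly when its image does. Clearly $\cS$-maps preserve $\cS$, and
so $\cT$-maps preserve $\cT$. An $\cS$-map $\sigma$ extends to an element
of $F'$, so both $h\sigma h\iv$ and $h\iv\sigma h$ are dyadic maps.
Lemma~\ref{basic}(2) now gives the following.

\begin{itemize}
\item[$(*)$] A $\cT$-map sends all but finitely many $\cS$-intervals in
its domain to $\cS$-intervals. An $\cS$-map sends all but finitely many
$\cT$-intervals in its domain to $\cT$-intervals.
\end{itemize}

Label $\cS$ by binary words, so that $I_\varnothing=[0,1]$ and the left
and right halves of $I_w$ are $I_{w0}$ and $I_{w1}$. Write $u\sim v$ if
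the $\cS$-map $I_u\to I_v$ preserves $\cT$. This is an equivalence
relation. By restricting the map, we see that $u\sim v$ implies
$uz\sim vz$ for every word $z$.

\begin{lemma}\label{dichotomy}
There is an $N\ge1$ such that, if words with at least $N$ letters are
called \emph{long}, then one of the following holds:
\begin{itemize}
\item[(a)] all long words are equivalent;
\item[(b)] equivalent long words have the same last letter.
\end{itemize}
\end{lemma}

\begin{proof}
Apply $(*)$ to the $\cS$-maps $I_\varnothing\to I_0$ and
$I_\varnothing\to I_1$ and to their inverses. Choose $N\ge1$ so that each
of the finitely many exceptional $\cT$-intervals is longer than $2^{-N}$.
If $w$ is long, then $I_w$, $I_{0w}$ and $I_{1w}$ contain no exceptional
interval, so $w\sim0w$ and $w\sim1w$. Hence every long word is equivalent
to the word formed by its last $N$ letters.

Let $k\ge0$ be least such that any two long words with the same last $k$
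letters are equivalent. Then $k\le N$, and if $k=0$ we have (a). Suppose
that $k\ge1$ and that (b) fails, so that $u0\sim v1$ for some long words
$u0$ and $v1$. Let $z$ be any word with $k-1$ letters. A long word ending
in $z$ ends in $0z$ or in $1z$, so it is equivalent to $u0z$ or to $v1z$.
But $u0z\sim v1z$. Thus all long words ending in $z$ are equivalent,
contrary to the choice of $k$.
\end{proof}

In case (a), the $\cS$-maps between short intervals preserve $\cT$. The
next lemma shows that case (b) gives the same conclusion with the two
trees exchanged.

\begin{lemma}\label{climb}
In case {\rm(b)}, every $\cT$-map between intervals of length at most
$2^{-N}$ preserves $\cS$.
\end{lemma}

\begin{proof}
Let $g$ be such a map. Since $g\iv$ is another, it suffices to show that
$g$ sends $\cS$-intervals to $\cS$-intervals. If it does not, then by
$(*)$ its domain contains a shortest $I_w$ with $g(I_w)\notin\cS$. By
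Lemma~\ref{basic}(3), $g$ restricts to $\cS$-maps $I_{w0}\to I_u$ and
$I_{w1}\to I_v$ for some words $u$ and $v$. These restrictions preserve
$\cT$, because $g$ does. So $w0\sim u$ and $w1\sim v$, and all four words
are long.

By (b), $I_u$ is a left half and $I_v$ is a right half. The right endpoint
of $I_u$, which is also the left endpoint of $I_v$, is therefore the
midpoint of the parent of each. So the two parents coincide, and
$g(I_w)=I_u\cup I_v$ belongs to $\cS$. This is a contradiction.
\end{proof}

\begin{lemma}\label{same}
Suppose that, for some $\varepsilon>0$, all $\cS$-maps between intervals
of length at most $\varepsilon$ preserve $\cT$. Then $h$ is dyadic on
$[0,1]$.
\end{lemma}

\begin{proof}
Call an $\cS$-interval \emph{short} if its length is at most
$\varepsilon$. Take a $\cT$-interval inside some short interval. The
smallest $\cS$-interval containing it is short, and has its midpoint in
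the interior of that $\cT$-interval. Applying $\cS$-maps, we conclude that
the midpoint of \emph{every} short interval $J$ is interior to some
$\cT$-interval contained in $J$.

Now let $I$ be short, and let $K$ be a longest $\cT$-interval in $I$.
Suppose that $K\ne I$. Then some endpoint $x$ of $K$ is interior to $I$.
Being dyadic, $x$ is the midpoint of a short interval $J\subset I$, so $x$
is interior to a $\cT$-interval $K_1\subset I$. The interiors of $K$ and
$K_1$ meet and $K_1\not\subset K$, so $K_1$ strictly contains $K$. This
contradicts the choice of $K$.

Hence every short interval belongs to $\cT$, that is, $h\iv$ sends it to a
standard interval. By Lemma~\ref{basic}(3), $h\iv$ is an $\cS$-map on each
short interval. Finitely many of these cover $[0,1]$, so $h\iv$ and $h$
are dyadic on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normalizer}]
In case (a) of Lemma~\ref{dichotomy}, apply Lemma~\ref{same}. In case (b),
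Lemma~\ref{climb} and the uniform continuity of $h$ on $[0,1]$ show that
$h\sigma h\iv$ preserves $\cS$ for every $\cS$-map $\sigma$ between
sufficiently short intervals. Equivalently, $\sigma$ preserves
$h\iv(\cS)$. So Lemma~\ref{same} applies with $h\iv$ in place of $h$. In
both cases $h$ is dyadic on $[0,1]$, as required.
\end{proof}

The proof of Lemma~\ref{dichotomy} depends on there being only two
letters. Some such dependence is unavoidable: Brin and Guzm\'an \cite{bg}
showed that the analogous groups in bases $n\ge3$ have automorphisms
induced by homeomorphisms that are not piecewise linear.

\begin{thebibliography}{99}

\bibitem{bem} J.~Belk, L.~Elliott and F.~Matucci,
\emph{A short proof of Rubin's theorem}, arXiv:2203.05930.

\bibitem{bs} R.~Bieri and R.~Strebel,
\emph{On groups of PL-homeomorphisms of the real line},
Math. Surveys Monogr. 215, Amer. Math. Soc., 2016.

\bibitem{bcmno} C.~Bleak, P.~Cameron, Y.~Maissel, A.~Navas and F.~Olukoya,
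\emph{The further chameleon groups of Richard Thompson and Graham Higman:
automorphisms via dynamics for the Higman groups $G_{n,r}$},
arXiv:1605.09302.

\bibitem{brin} M.~G.~Brin,
\emph{The chameleon groups of Richard J. Thompson: automorphisms and
dynamics}, Publ. Math. Inst. Hautes \'Etudes Sci. 84 (1996), 5--33.

\bibitem{bg} M.~G.~Brin and F.~Guzm\'an,
\emph{Automorphisms of generalized Thompson groups},
J. Algebra 203 (1998), 285--348.

\bibitem{bcr} J.~Burillo, S.~Cleary and C.~E.~R\"over,
\emph{Commensurations and subgroups of finite index of Thompson's group
$F$}, Geom. Topol. 12 (2008), 1701--1709; arXiv:0711.0919.

\bibitem{cfp} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry,
\emph{Introductory notes on Richard Thompson's groups},
Enseign. Math. (2) 42 (1996), 215--256.

\bibitem{hedlund} G.~A.~Hedlund,
\emph{Endomorphisms and automorphisms of the shift dynamical system},
Math. Systems Theory 3 (1969), 320--375.

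\bibitem{hm} J.~Hyde and J.~T.~Moore,
\emph{Subgroups of $\mathrm{PL}_+I$ which do not embed into Thompson's
group $F$}, Groups Geom. Dyn. 17 (2023), 533--554.

\bibitem{mr} S.~McCleary and M.~Rubin,
\emph{Locally moving groups and the reconstruction problem for chains and
circles}, arXiv:math/0510122.

\bibitem{olu1} F.~Olukoya,
\emph{Automorphisms of the generalised Thompson's group $T_{n,r}$},
arXiv:1908.03816.

\bibitem{olu2} F.~Olukoya,
\emph{An automata theoretic proof that $\mathrm{Out}(T)\cong\Z/2\Z$ and
some embedding results for $\mathrm{Out}(V)$}, arXiv:2003.14372.

\end{thebibliography}

\end{document}
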